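\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\bH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cD{\mathcal{D}}
\def\<{\langle}
\def\>{\rangle}
\def\Tr{\mathrm{Tr}\,}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}
\def\ii{\mathrm{i}}
\def\ffi{\varphi}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE Joint and separate convexity}
\medskip
\centerline{\LARGE of quasi-entropy type functions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We sharpen the convexity theorem of Hiai and Petz for
$I_f^\theta(A,B,X)=\Tr X^*(f(L_AR_B^{-1})R_B)^{-\theta}(X)$. We determine all $f$ for
which this function is jointly log-concave in $(A,B)$ and, for $\theta\notin(1,2)$, all
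$f$ for which it is jointly convex. Within the possible range $[-2,-1]\cup(0,2]$, separate
convexity implies joint convexity exactly when $\theta\ne-2$ and $\theta\notin(1,2)$.
Nevertheless, $f$ gives a jointly convex function for some $\theta>1$ if and only if it
gives a separately convex one for some $\theta>1$.
\end{abstract}

\section*{Introduction}

The exponents for which $\Tr X^*A^pXB^q$ is jointly concave or convex in positive definite
$A,B$ were found by Lieb \cite{Li} and Ando \cite{An}. When the monomial $x^py^q$ is
replaced by a general homogeneous function, degree $1$ leads to the quasi-entropies
\cite{Pe1} and degree $-1$ to the monotone metrics \cite{Pe2}. Hiai and Petz
\cite{HP1,HP2} treated an arbitrary degree $-\theta$ through the function
$$
I_f^\theta(A,B,X):=\Tr X^*(f(L_AR_B^{-1})R_B)^{-\theta}(X).
$$
Their main theorem \cite[Theorem 2.1]{HP2} characterizes convexity in $(A,B,X)$ and
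concavity in $(A,B)$. For convexity, log-convexity and log-concavity in $(A,B)$ it leaves
a gap between necessary and sufficient conditions. In particular, it does not decide
convexity for $-2\le\theta<-1$ or $1<\theta\le2$. The theorems of Lieb and Ando have also
been extended to traces of powers of products \cite{CFL,Hi,Zh} and to products of operator
monotone decreasing functions \cite{Ha2,KY}, and Kimura \cite{Ki} recently applied
$I_f^\theta$, $0<\theta\le1$, to skew information. To our knowledge the gaps just
described have remained open.

Section 1 collects the known facts that we need. The main theorem (Theorem \ref{T-2.1}) is
in Section 2. It settles log-concavity for all $\theta$, and convexity and log-convexity
for all $\theta\notin(1,2)$. For negative $\theta$ the answer is a factorization, which
shows that every convex case comes from three-variable convexity at $\theta+2$ by a linear
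substitution. For $1<\theta<2$ we disprove the natural guess that separate convexity
suffices, give a necessary condition and a sufficient one, and obtain an exact criterion
when $f'/f$ is operator monotone decreasing. We also characterize the functions $f$ for
which joint convexity survives beyond $\theta=1$; this is the longest proof and occupies
Section 3. We do not obtain a criterion for general $f$ at a fixed $\theta\in(1,2)$.
Section 4 gives a converse to Kimura's convexity result.

\section{Definitions and preliminaries}

We write $\bM_n$, $\bH_n$, $\bP_n$ and $\cD_n$ for the complex, Hermitian, positive definite
and positive definite trace-one $n\times n$ matrices. On $\bM_n$ we use the inner product
$\<X,Y\>:=\Tr X^*Y$ and the operators $L_AX:=AX$, $R_BX:=XB$. Let $f>0$ be a function on
$(0,\infty)$, let $\theta\ne0$, and put
$$
\tilde f(x):=xf(x^{-1}),\qquad F(x,y):=(yf(x/y))^{-\theta}.
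$$
For spectral decompositions $A=\sum_ix_iP_i$ and $B=\sum_jy_jQ_j$ we have
\begin{equation}\label{F-1.1}
I_f^\theta(A,B,X)=\<X,F(L_A,R_B)X\>=\sum_{i,j}F(x_i,y_j)\Tr X^*P_iXQ_j.
\end{equation}

\subsection{The theorem of Hiai and Petz}

We keep the numbering of \cite{HP2}. Properties of $I_f^\theta$ are required for all $n$,
and in (ii)--(vi) for all fixed $X\ne0$.
\begin{itemize}
\item[(i)] $I_f^\theta$ is jointly convex in $(A,B,X)$;
\item[(ii)] $\log I_f^\theta$ is jointly convex in $(A,B)$;
\item[(iii)] $\theta>0$ and (iv) holds;
\item[(iv)] $I_f^\theta$ is jointly convex in $(A,B)$;
\item[(v)] $I_f^{-\theta}$ is jointly concave in $(A,B)$;
\item[(vi)] $\log I_f^{-\theta}$ is jointly concave in $(A,B)$;
\item[(vii)] $f$ is operator monotone and $0<\theta\le1$;
\item[(viii)] $f$ is operator monotone and $0<\theta\le2$.
\end{itemize}
By \cite[Theorem 2.1]{HP2},
\begin{equation}\label{F-1.2}
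\begin{gathered}
\mathrm{(i)\Leftrightarrow(v)\Leftrightarrow(vii)\Rightarrow(ii)\Leftrightarrow(iii)
\Rightarrow(viii)},\qquad\mathrm{(vii)\Rightarrow(vi)\Rightarrow(viii)},\\
\mathrm{(iv)}\Rightarrow\theta\in[-2,-1]\cup(0,2].
\end{gathered}
\end{equation}
Thus only (iv) and (vi) remain to be characterized.

\subsection{Operator convex and operator monotone functions}

Let $\Omega:=\bC\setminus(-\infty,0]$ and let $\bC^+$ be the upper half-plane. An operator
convex function $g$ on $(0,\infty)$ has the form \cite[Theorem 2.2]{FH}
\begin{equation}\label{F-1.3}
g(x)=a+bx+c(x-1)^2+\int_{[0,\infty)}\frac{(x-1)^2}{x+\lambda}\,d\mu(\lambda),
\end{equation}
where $a,b\in\bR$, $c\ge0$, $\mu\ge0$ and $\int(1+\lambda)^{-1}d\mu<\infty$. Hence
$g(x)=O(x^{-1})$ at $0$ and $g(x)=O(x^2)$ at $\infty$. Moreover $g$ is analytic on
$\Omega$, with second divided difference
\begin{equation}\label{F-1.4}
g[z_1,z_2,z_3]=c+\int\frac{(1+\lambda)^2\,d\mu(\lambda)}
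{(z_1+\lambda)(z_2+\lambda)(z_3+\lambda)}.
\end{equation}

A {\it Stieltjes function} is a function $S(x)=c+\int_{[0,\infty)}(x+\lambda)^{-1}d\nu(\lambda)$
with $c\ge0$ and $\nu\ge0$. It is non-increasing, and $xS(x)$ is non-decreasing. For $k>0$
on $(0,\infty)$, operator monotony is equivalent to each of the following
(see \cite[Chapter V]{Bh} and \cite[Theorem 3.1]{AH}):
\begin{itemize}
\item $1/k$ is a Stieltjes function;
\item $1/k$ is operator convex and non-increasing;
\item $\log k$ extends analytically to $\Omega$, and $\arg k:=\Im\log k$ satisfies
$0\le\arg k(z)\le\arg z$ on $\bC^+$.
\end{itemize}

\subsection{Separate convexity}

By \eqref{F-1.1}, $I_f^\theta(A,B,X)=\sum_jy_j^{-\theta}\Tr Q_jX^*f(A/y_j)^{-\theta}XQ_j$,
and there is a similar formula with $\tilde f(B/x_i)$. So $I_f^\theta$ is separately convex
in $A$ and in $B$, for all $X$ and $n$, if and only if
\begin{itemize}
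\item[(ix)] $f^{-\theta}$ and $\tilde f^{-\theta}$ are operator convex.
\end{itemize}
In particular (iv) $\Rightarrow$ (ix). The next lemma refines \cite[Lemma 2.4]{HP2}.

\begin{lemma}\label{L-1.1}
Let $\theta>0$ and $\delta:=\max\{0,1-1/\theta\}$. Then {\rm(ix)} holds if and only if
$f^\theta$ and $\tilde f^\theta$ are operator monotone, and if and only if $\log f$ extends
analytically to $\Omega$ with
\begin{equation}\label{F-1.5}
\delta\arg z\le\arg f(z)\le(1-\delta)\arg z,\qquad z\in\bC^+.
\end{equation}
In this case $f$ is operator monotone.
\end{lemma}

\begin{proof}
Under (ix), $f(x)^{-\theta}=x^{-\theta}\tilde f(1/x)^{-\theta}=O(x^{1-\theta})$ at $\infty$.
A convex function that is $o(x)$ is non-increasing, so $f^\theta$ is operator monotone, and
likewise $\tilde f^\theta$. The converse is clear. Since
$\arg\tilde f(z)=\arg z-\arg f(1/\bar z)$, operator monotony of both functions means that
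$\arg f(z)$ and $\arg z-\arg f(z)$ lie in $[0,\theta^{-1}\arg z]$. This is \eqref{F-1.5}.
\end{proof}

\section{Convexity/concavity of $I_f^\theta(A,B,X)$ in $(A,B)$}

For $1<\theta<2$ we need two more conditions:
\begin{itemize}
\item[(x)] there is a finite positive measure $\nu$ on $[0,1]$ such that
$$
f(x)^{-\theta}=x^{1-\theta}\int_{[0,1]}(\lambda x+1-\lambda)^{\theta-2}\,d\nu(\lambda);
$$
\item[(xi)] (ix) holds, and the limits $a_0:=\lim_{x\searrow0}xf(x)^{-\theta}$ and
$a_\infty:=\lim_{x\searrow0}x\tilde f(x)^{-\theta}$ (finite by Lemma \ref{L-1.1}) satisfy
$$
xf(x)^{-\theta}\ge\frac2{1+\theta}\bigl(a_0+a_\infty x^{2-\theta}\bigr),\qquad x>0.
$$
\end{itemize}

\begin{thm}\label{T-2.1}
For a function $f>0$ on $(0,\infty)$ the following hold:
\begin{itemize}
\item[\rm(a)] {\rm(vi)} $\Leftrightarrow$ {\rm(vii)}.
\item[\rm(b)] Let $-2\le\theta\le-1$. Then {\rm(iv)} holds if and only if
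\begin{equation}\label{F-2.1}
f(x)^{-\theta}=\frac{|ax+b|^2}{k(x)^{\theta+2}}
\end{equation}
for some $a,b\in\bC$ and some operator monotone $k>0$. This is equivalent to {\rm(ix)} when
$\theta\ne-2$, but not when $\theta=-2$.
\item[\rm(c)] If $\theta\in(0,1]\cup\{2\}$, then {\rm(iv)} $\Leftrightarrow$ {\rm(ix)}. For
$\theta=2$ these hold only for the multiples of $\sqrt x$.
\item[\rm(d)] Let $1<\theta<2$. Then {\rm(x)} $\Rightarrow$ {\rm(iv)} $\Rightarrow$
{\rm(xi)} $\Rightarrow$ {\rm(ix)}, and all four are equivalent if $f'/f$ exists and is
operator monotone decreasing. The function $f(x)=(x(1+x)^{\theta-2})^{1/\theta}$, for which
$\tilde f=f$, satisfies {\rm(ix)} but violates {\rm(iv)} already for $n=2$.
\item[\rm(e)] {\rm(iv)} holds for some $\theta>1$ if and only if {\rm(ix)} holds for some
$\theta>1$. More precisely, for each $\theta_1\in(1,2]$ there is a $\theta_0>1$, independent
of $f$, such that {\rm(ix)} for $\theta_1$ implies {\rm(iv)} for all $\theta\in(0,\theta_0]$.
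\end{itemize}
\end{thm}

The case $0<\theta\le1$ of (c), and (iv) $\Leftrightarrow$ (ix) for $\theta=-1$, are in
\cite{HP2} and are included for completeness. By \cite[Theorems 2.1\,(a) and 3.1]{HP2},
each statement on (iv) is also one on convexity over $\cD_n$ and on monotonicity under
conditional expectations.

\bigskip\noindent{\it Proof of {\rm(a)}.}\enspace
By \eqref{F-1.2} we need only show that (vi) forces $\theta\le1$. For
$A=B=\mathrm{diag}(1+t,1-t)$ and $X=I$,
$$
I_f^{-\theta}(A,B,X)=f(1)^\theta\{(1+t)^\theta+(1-t)^\theta\}.
$$
An even log-concave function is maximal at $t=0$, which fails here if $\theta>1$.\qed

\bigskip
Part (b) rests on the next lemma. Splitting off a pair of conjugate zeros is familiar from
the theory of generalized Nevanlinna functions \cite{DLLS}; we argue directly.

\begin{lemma}\label{L-2.2}
Let $1\le p\le2$ and $g\ge0$, and assume that $g$ and $g^\circ(x):=x^pg(1/x)$ are operator
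convex on $(0,\infty)$. If $p<2$, then $g(x)=|ax+b|^2k(x)^{p-2}$ with $a,b\in\bC$ and $k>0$
operator monotone. If $p=2$, then $g$ is a polynomial of degree at most $2$.
\end{lemma}

\begin{proof}
By \eqref{F-1.4}, operator convex functions have non-positive third derivative. If $p=2$,
then $(g^\circ)'''(x)=-x^{-4}g'''(1/x)$, so $g'''=0$.

Let $p<2$. For $\eps>0$ put $h(x):=g(x)+\eps(1+x^2)x^{p/2-1}$. The added term is operator
convex and is fixed by $\circ$, so $h$ and $h^\circ$ are operator convex. Since $h$ tends to
$\infty$ at $0$ and at $\infty$, it attains a minimum $m>0$. We claim that
$$
E:=h(\bC^+)\cap(-\infty,m)
$$
is all of $(-\infty,m)$. By the open mapping theorem $E$ is open in $\bR$. The same theorem
at the minimum point, with $h(\bar z)=\overline{h(z)}$, shows that $E\ne\emptyset$. To see
that $E$ is relatively closed, let $z_n\in\bC^+$ and $t_n=h(z_n)\in E$ with $t_n\to t<m$.
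We may assume that $z_n\to z_*$ in the Riemann sphere. By \eqref{F-1.4},
\begin{equation}\label{F-2.2}
h(x)-t_n=|x-z_n|^2S_n(x),
\end{equation}
where $S_n:=h[z_n,\bar z_n,\,\cdot\,]$ is a Stieltjes function. If $z_*=\infty$, then
$h-t=\lim|z_n|^2S_n$ is non-increasing. If $z_*=0$, then $(h(x)-t)/x=\lim xS_n(x)$ is
non-decreasing. Both contradict the growth of $h$. Also $z_*\notin(0,\infty)$ since $t<m$.
Finally, for $z\in\bC^+$,
$$
\Im\frac{(z-1)^2}{z+\lambda}=\Bigl(1-\frac{(1+\lambda)^2}{|z+\lambda|^2}\Bigr)\Im z
\le\frac{2|z-1|\,\Im z}{1+\lambda}.
$$
So if $z_*<0$, then $\limsup\Im g(z_n)\le0$ by \eqref{F-1.3}, and
$$
0=\lim\Im h(z_n)\le\eps(1+z_*^2)|z_*|^{p/2-1}\sin\pi(p/2-1)<0.
$$
Therefore $z_*\in\bC^+$ and $t\in E$, which proves the claim.

Choose $\alpha\in\bC^+$ with $h(\alpha)=0$. As in \eqref{F-2.2}, $h(x)=|x-\alpha|^2S(x)$
with a Stieltjes function $S>0$. The function
$h^\circ(x)=|1-\alpha x|^2x^{p-2}S(1/x)$ has the zero $1/\bar\alpha$, so $x^{p-2}S(1/x)$ is
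also a Stieltjes function. Put $k_\eps:=(S/S(1))^{1/(p-2)}$. Then $k_\eps^{2-p}$ and
$\tilde k_\eps^{2-p}$ are operator monotone, and hence so is $k_\eps$ by Lemma \ref{L-1.1}.

Since $\min\{1,x\}\le k_\eps(x)\le\max\{1,x\}$, Helly's theorem gives a sequence
$\eps\to0$ along which $k_\eps$ converges pointwise to an operator monotone $k>0$. The
polynomials $hk_\eps^{2-p}$ have degree $2$, are non-negative on $\bR$, and converge on
$(0,\infty)$, hence coefficientwise. Their limit $gk^{2-p}$ is thus of the form $|ax+b|^2$.
\end{proof}

\noindent{\it Proof of {\rm(b)}.}\enspace
If \eqref{F-2.1} holds, then by \eqref{F-1.1},
$$
I_f^\theta(A,B,X)=I_k^{\theta+2}(A,B,aAX+bXB).
$$
This is convex in $(A,B)$ by (vii) $\Rightarrow$ (i) if $\theta>-2$, and it is the squared
norm of a linear function of $(A,B)$ if $\theta=-2$. For $\theta>-2$, (ix) implies
\eqref{F-2.1} by Lemma \ref{L-2.2} with $g=f^{-\theta}$ and $p=-\theta$. For $\theta=-2$ the
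lemma shows that $F$ is a quadratic form. Under (iv) with $n=1$ this form is positive
semidefinite, which gives \eqref{F-2.1}. The form $F(x,y)=xy$ satisfies (ix) but not
(iv).\qed

\bigskip
The case $s=t=0$ of the next lemma is due to Lieb \cite{Li}, and the last step of the proof
is the usual one for that case (cf.\ \cite[Proposition 4.1]{KY}).

\begin{lemma}\label{L-2.3}
For $s,t\ge0$ the map $(A,B)\mapsto(L_AR_B+sL_A+tR_B)^{-1}$ is convex on
$\bP_n\times\bP_n$.
\end{lemma}

\begin{proof}
Let $W:=L_AR_B+sL_A+tR_B$ and $Z:=L_{A+t}R_{B+s}$, so that $0<W\le Z$. In a direction
$(H,K)\in\bH_n\times\bH_n$ we have $W'=Z^{1/2}(h+k)Z^{1/2}$ and $W''=2Z^{1/2}hkZ^{1/2}$,
where $h:=L_{A+t}^{-1/2}L_HL_{A+t}^{-1/2}$ and $k:=R_{B+s}^{-1/2}R_KR_{B+s}^{-1/2}$ are
self-adjoint and commute. Since $W^{-1}\ge Z^{-1}$,
\[
W(W^{-1})''W=2W'W^{-1}W'-W''\ge2Z^{1/2}(h^2+hk+k^2)Z^{1/2}\ge0.\qedhere
\]
\end{proof}

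\noindent{\it Proof of {\rm(c)}.}\enspace
Assume (ix). For $0<\theta\le1$, Lemma \ref{L-1.1} gives (vii) and hence (iv). For
$\theta=2$, \eqref{F-1.5} says that $\arg f(z)=\frac12\arg z$. So $f$ is a multiple of
$\sqrt x$, and Lemma \ref{L-2.3} with $s=t=0$ gives (iv).\qed

\bigskip\noindent{\it Proof of {\rm(d)}.}\enspace
Put $r:=2-\theta\in(0,1)$.

\medskip
(x) $\Rightarrow$ (iv).\enspace
This follows from Lemma \ref{L-2.3}, because (x) gives
$$
F(x,y)=\frac{\sin\pi r}\pi\int_{[0,1]}\int_0^\infty
\frac{t^{r-1}\,dt\,d\nu(\lambda)}{xy+t\lambda x+t(1-\lambda)y}.
$$

(iv) $\Rightarrow$ (xi).\enspace
The function $G(x,y):=xyF(x,y)$ is homogeneous of degree $r>0$. It extends continuously to
$[0,\infty)^2$, with $G(0,y)=a_0y^r$ and $G(x,0)=a_\infty x^r$. For $t>1$ and $\eps>0$ let
$$
A_t:=\begin{bmatrix}\eps^2&\eps\\\eps&t\end{bmatrix}=\alpha_1P_1+\alpha_2P_2
\quad(0<\alpha_1<\alpha_2),\qquad
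\xi:=\begin{bmatrix}\eps\\1\end{bmatrix},\qquad X:=\xi\xi^*.
$$
The numbers $\omega_i:=\<\xi,P_i\xi\>/\alpha_i$ have sum $\<\xi,A_t^{-1}\xi\>=1$. As
$\eps\to0$ we have $\alpha_1\to0$, $\alpha_2\to t$ and $\omega_2\to1/t$. Hence, for $x>0$,
\begin{align*}
xI_f^\theta(xA_t,A_t,X)&=\sum_{i,j}G(x\alpha_i,\alpha_j)\omega_i\omega_j\\
&\longrightarrow G(x,1)t^{-\theta}+(a_0+a_\infty x^r)(t^{1-\theta}-t^{-\theta}).
\end{align*}
By (iv) the limit is convex in $t>1$. Its second derivative at $t=1$ is
$\theta\{(1+\theta)G(x,1)-2(a_0+a_\infty x^r)\}$, so (xi) follows.

\medskip
{\it The counterexample.}\enspace
Here $f^\theta=\tilde f^\theta=x^{1-r}(x/(1+x))^r$ is operator monotone, so (ix) holds. We
have $a_0=a_\infty=1$, and (xi) at $x=1$ would mean that $2^r(3-r)\ge4$. But
$2^r(3-r)<(1+r)(3-r)<4$. The preceding argument used only $2\times2$ matrices.

\medskip
(ix) $\Rightarrow$ (x) {\it when $f'/f$ is operator monotone decreasing.}\enspace
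By \eqref{F-1.5}, $k:=(x^{1-\theta}f^\theta)^{1/r}$ is operator monotone, so
$0\le xk'/k\le1$. Moreover $f'/f>0$ is a Stieltjes function and
$rk'/k=\theta f'/f-(\theta-1)/x$. Letting $x\to0$ and $x\to\infty$ in $xk'/k$, we find that
$k'/k=\int(x+\lambda)^{-1}d\mu(\lambda)$ for a positive measure $\mu$ of mass at most $1$.
Integration and a change of variable give a probability measure $\tau$ on $[0,1]$ with
$$
k(x)=k(1)\exp\int\log(\lambda x+1-\lambda)\,d\tau(\lambda),
$$
the missing mass being placed at $\lambda=0$. We must write $k^{-r}$ as
$\int(\lambda x+1-\lambda)^{-r}d\nu$, which is the Markov--Krein identity (cf.\ \cite{CR}).
For $\tau=\sum_j\tau_j\delta_{\lambda_j}$ it follows from Dirichlet's formula
$\prod_jc_j^{-r\tau_j}=\mathbb{E}(\sum_jt_jc_j)^{-r}$ for $c_j>0$, where $(t_j)$ has the
Dirichlet distribution with parameters $(r\tau_j)$. The general case follows by weak*
approximation of $\tau$ and weak* compactness.\qed

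\bigskip\noindent{\it Proof of {\rm(e)}.}\enspace
Assume (ix) for $\theta_1$. Then $f$ is operator monotone, which covers $0<\theta\le1$. For
$1<\theta\le(1+\theta_1)/2$, \eqref{F-1.5} shows that $g:=f^{-\theta}$ satisfies the
hypothesis of Theorem \ref{T-3.1} below with $\delta=(\theta_1-1)/(2\theta_1)$. Apply that
theorem with $\eps=\theta-1$.\qed

\begin{example}\rm
For the Heinz mean $f(x)=(x^\alpha+x^{1-\alpha})/2$, $0\le\alpha\le1/2$, the function
$f'/f=\alpha/x+(1-2\alpha)/(x+x^{2\alpha})$ is operator monotone decreasing. The ratio
$\arg f(z)/\arg z$ has infimum $\alpha$ and supremum $1-\alpha$. So (ii) and (iii) hold if
and only if $0<\theta\le1/(1-\alpha)$.
\end{example}

\begin{example}\rm
Condition (x) is not necessary in general. The function $f(x)=x^{3/4}(1+x)^{-1/2}$ satisfies
(ix) for $\theta=4/3$, and hence (iv) for $\theta>1$ close to $1$. Here $f(z)^{-\theta}\to0$
as $z\to-1$. But for $z\in\bC^+$ with $|z|\le1$, the integrand in (x) has modulus at least
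$1$ and lies in a fixed sector of opening $(2-\theta)\pi<\pi$. So the integral stays away
from $0$.
\end{example}

\section{Convexity beyond $\theta=1$}

\begin{thm}\label{T-3.1}
For each $\delta\in(0,1/2)$ there is an $\eps_0>0$ with the following property. Let $g>0$ be
a function on $(0,\infty)$ whose logarithm extends analytically to $\Omega$ with
$$
\delta\arg z\le-\arg g(z)\le(1-\delta)\arg z,\qquad z\in\bC^+.
$$
If $0<\eps\le\eps_0$, then $(A,B)\mapsto\<X,R_B^{-1-\eps}g(L_AR_B^{-1})X\>$ is jointly convex
for all $X$ and $n$.
\end{thm}

We shall write half the second derivative as $S+T$, where $S$ is a sum of squares, and prove
that $|T|\le C\eps S$. The derivative is organized entry by entry, as in Hansen's
generalized Hessians \cite{Ha1}. The estimate, however, uses identities that hold only after
summation over all entries.

Below, $C$ denotes positive constants depending only on $\delta$, and $0<\eps\le\delta/10$.
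Put $\kappa:=1-2\delta$ and $|z|_*:=\max\{|z|,|z|^{-1}\}$. Let $\Pi$ be the open right
half-plane and $\Pi_0:=\overline\Pi\setminus\{0\}$. The function $\ffi(z):=zg(z^2)$ satisfies
\begin{equation}\label{F-3.1}
|\arg\ffi(z)|\le\kappa|\arg z|\quad(z\in\Pi),\qquad
\ffi(ct)\le|t|_*^\kappa\,\ffi(c)\quad(c,t>0).
\end{equation}
The second inequality follows from the first by the Cauchy--Riemann equations.

Convexity is preserved under pointwise limits. Replacing $\ffi(z)$ by $\ffi(z^s)$ with
$s\nearrow1$, we may therefore assume that \eqref{F-3.1} holds in a sector wider than $\Pi$.
Then $\log\ffi(e^\zeta)$ has bounded derivative for $|\Im\zeta|\le\pi/2$, so
$|\ffi(z)|/\ffi(|z|)$ is bounded above and away from $0$ on $\Pi_0$. These bounds depend on
$s$. We use them only to justify the Cauchy and Poisson formulas and membership in $H^2$.

Here $H^2$ is the Hardy space of $\Pi$, with $\|h\|^2=\frac1{2\pi}\int_\bR|h(\ii y)|^2dy$.
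A finite sum $u=\sum_kc_k\delta_{z_k}$ of point masses at $z_k>0$ acts on functions by
$u(h):=\sum_kc_kh(z_k)$. Its norm as a functional on $H^2$ is given by
$\|u\|^2=\sum_{k,l}\bar c_kc_l/(z_k+z_l)$. For $v=\sum_ld_l\delta_{w_l}$ and a kernel
$N(z,w)$ put
$$
N[u,v]:=\sum_{k,l}\bar c_kd_lN(z_k,w_l),\qquad
\|N\|:=\sup_{\|u\|,\|v\|\le1}|N[u,v]|.
$$
If all $N(\cdot,w)$ are in $H^2$, then $\|N\|=\sup_{\|v\|\le1}\|\sum_ld_lN(\cdot,w_l)\|$.

We use the sufficiency part of the Helson--Szeg\H o theorem \cite{HS}: if $W$ is analytic and
zero-free in $\Pi$ with $|\arg W|\le(1-\delta)\pi/2$, then the Cauchy projection is bounded
on $L^2(\bR,|W(\ii y)|dy)$ with norm at most $C$.

For $c>0$ let $P(z):=\ffi(cz)/\ffi(c)$. Call a pair $(a,b)$ of analytic functions on $\Pi_0$
{\it admissible} if $|a|\le C|W|^{1/2}$ and $|b|\le C|W|^{-1/2}$ there, where
$W=P^jz^s(1+z)^t$ for some $j\in\{0,\pm1\}$ and real $s,t$ with $|s|+|t|\le\delta$.

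\begin{lemma}\label{L-3.2}
{\rm(1)} For either sign,
\begin{equation}\label{F-3.2}
\int_\bR\biggl(\frac{|P(\ii y)|}{P(|y|)}\biggr)^{\pm1}
\frac{|y|_*^{1-\delta}}{1+y^2}\,dy\le C.
\end{equation}
If $h$ is analytic on $\Pi_0$ and $|h|\le|P|^{\pm1/2}|z|_*^{\delta/2}/|1+z|$, then
$\|h\|\le C$.

{\rm(2)} If $(a_j,b_j)$ are at most five admissible pairs, then
$\sum_ja_j(z)b_j(w)/(z+w)$ has norm at most $C$. If moreover $\sum_ja_jb_j=0$, the same holds
for $\sum_ja_j(z)b_j(w)/(z-w)$.
\end{lemma}

\begin{proof}
(1) Since $|P|^{\pm1}\le C\,\Re P^{\pm1}$, Poisson's formula at $t>0$ gives
$$
\int_{t\le|y|\le2t}|P(\ii y)|^{\pm1}dy\le CtP(t)^{\pm1}.
$$
So this range contributes at most $C|t|_*^{-\delta}$ to \eqref{F-3.2}, and we sum over dyadic
$t$. The second assertion follows since $P(t)^{\pm1}\le|t|_*^{1-2\delta}$.

(2) Let $N$ be either kernel and put $\hat v(y):=\sum_ld_l/(w_l-\ii y)$, so that
$\int|\hat v|^2=2\pi\|v\|^2$. For $z\in\Pi$ the function $N(z,\cdot)$ is analytic on
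$\Pi_0$, and Cauchy's formula gives
$$
\sum_ld_lN(z,w_l)=\sum_j\frac{a_j(z)}{2\pi}\int_\bR\frac{b_j(\ii y)\hat v(y)}{z\pm\ii y}\,dy.
$$
The left side is in $H^2$. The function $W$ of the $j$th pair satisfies
$|\arg W|\le(1-\delta)\pi/2$, the weight $|W(\ii y)|$ is even, and $b_j\hat v$ has norm at
most $C\|v\|$ in $L^2(|W|)$. By the Helson--Szeg\H o theorem, the boundary values of the
right side have $L^2$-norm at most $C\|v\|$.
\end{proof}

With $b(z):=(z-1)/(z+1)$, we record four partial fraction expansions:
\begin{equation}\label{F-3.3}
\begin{aligned}
r_1&:=\frac{2z}{z^2-w^2}\cdot\frac{z(1+w)}{w(1+z)}
=\frac1{z-w}+\frac{b(z)}{z+w}+\frac2{(1+z)w},\\
r_2&:=\frac{2z}{z^2-w^2}\cdot\frac{1+z}{1+w}
=\frac1{z-w}-\frac{b(w)}{z+w}+\frac2{1+w},\\
r_3&:=\frac{2z}{z^2-w^2}\cdot\frac{1+w}{1+z}=\frac1{z-w}-\frac{b(z)}{z+w},\\
r_4&:=\frac{2z}{z^2-w^2}\cdot\frac{w(1+z)}{z(1+w)}=\frac1{z-w}+\frac{b(w)}{z+w}.
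\end{aligned}
\end{equation}
We also need the function $m(z):=(z^2-z^{-\eps})/(z^2-1)$. On $\Pi_0$,
\begin{equation}\label{F-3.4}
m(1/z)=z^\eps m(z),\qquad C^{-1}|1+1/z|^\eps\le|m(z)|\le C|1+1/z|^\eps.
\end{equation}
The bounds are clear for $|z|\ge2$ and follow from the identity for $|z|\le1/2$. In between,
$|m-1|\le\eps2^\eps|\log z|/|z^2-1|\le1/2$.

\bigskip\noindent{\it Proof of Theorem \ref{T-3.1}.}\enspace
{\it Step 1: the second derivative.}\enspace
By Poisson's formula,
$$
\Phi(x,y):=\frac{g(x/y)}y=\frac{\ffi(\sqrt{x/y})}{\sqrt{xy}}
=\int_0^\infty\frac{d\mu(\lambda)}{x+\lambda y},\qquad
d\mu(\lambda):=\frac{\Re\ffi(\ii\sqrt\lambda)}{\pi\sqrt\lambda}\,d\lambda.
$$
We may assume that $A=\mathrm{diag}(x_i)$ and $B=\mathrm{diag}(y_j)$. For $H,K\in\bH_n$ put
$Y(\tau):=X(B+\tau K)^{-\eps/2}$, and let $Y,Y',Y''$ be its value and derivatives at $0$. We
must show that $\psi''(0)\ge0$, where
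$\psi(\tau):=\<Y(\tau),\Phi(L_{A+\tau H},R_{B+\tau K})Y(\tau)\>$. With
$\Lambda:=L_A+\lambda R_B$, differentiation gives $\psi''(0)/2=S+T$, where
$$
S:=\int\bigl\|\Lambda^{-1/2}\{(L_H+\lambda R_K)\Lambda^{-1}Y-Y'\}\bigr\|^2d\mu(\lambda),
\qquad T:=\Re\<\Phi(L_A,R_B)Y,Y''\>.
$$
For each pair $(i,j)$ define $P$ with $c:=\sqrt{x_i/y_j}$, put $z_k:=\sqrt{x_k/x_i}$ and
$w_l:=\sqrt{y_j/y_l}$, and let
$$
U:=\Phi(x_i,y_j)^{1/2}\sum_k\frac{H_{ik}Y_{kj}}{x_k}\,\delta_{z_k},\qquad
V:=\Phi(x_i,y_j)^{1/2}\sum_l\frac{Y_{il}K_{lj}}{y_l}\,\delta_{w_l}.
$$
The dependence on $(i,j)$ is mostly suppressed. The divided difference formula for $Y'$
gives $\Phi(x_i,y_j)^{1/2}Y'_{ij}=V(1-m)$. Substituting $\lambda=c^2t^2$ in the $(i,j)$
entry, we obtain $S=\sum_{i,j}S_{ij}$ with
\begin{equation}\label{F-3.5}
S_{ij}=\frac2\pi\int_0^\infty\Bigl|(U-V)\Bigl(\frac{z^2}{z^2+t^2}\Bigr)+V(m)\Bigr|^2\,
\frac{\Re P(\ii t)}{1+t^2}\,dt.
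\end{equation}
Now put
$$
\sigma:=\frac{z\sqrt P}{1+z},\qquad\beta:=\frac m{\sqrt P},\qquad\gamma:=z^\eps m\sqrt P,
$$
$$
u:=\sigma U,\qquad v:=\sigma V,\qquad\xi:=u(\beta),\qquad\eta:=v(\beta/z),
$$
where $(\sigma U)(h):=U(\sigma h)$. Steps 2--4 bound the two quantities
$$
\mathsf v:=\Bigl(\sum_{i,j}\|v\|^2\Bigr)^{1/2},\qquad
\mathsf e:=\Bigl(\sum_{i,j}|\eta|^2\Bigr)^{1/2}
$$
by $C\sqrt S$, and Step 5 bounds $T$ in terms of them.

\medskip
{\it Step 2: what a single entry controls.}\enspace
We claim that
\begin{equation}\label{F-3.6}
\|u-v\|^2+|\xi+\eta|^2\le CS_{ij}.
\end{equation}
Let $\chi$ be analytic on $\Pi_0$, with $\chi=O(|z|^a)$ at $0$ and
$\chi-\chi(\infty)=O(|z|^{-a})$ at $\infty$ for some $a>0$. Cauchy's formula for
$\zeta\mapsto2z^2\chi(\zeta)/(\zeta(\zeta+z))$ at $\zeta=z>0$ gives
$$
\chi(z)=\int_0^\infty\frac{z^2}{z^2+t^2}\,\omega(t)\,dt,\qquad
\omega(t):=\frac{\chi(\ii t)-\chi(-\ii t)}{\pi\ii t},
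$$
and so $\int\omega=\chi(\infty)$. By \eqref{F-3.5} and the Cauchy--Schwarz inequality,
$$
|(U-V)(\chi)+\chi(\infty)V(m)|^2
\le CS_{ij}\int_0^\infty\frac{|\chi(\ii t)-\chi(-\ii t)|^2}{|\sigma(\ii t)|^2}\,dt.
$$
Taking $\chi=\sigma h$, with $h$ in the span of the functions $1/(z+s)$, $s>0$, bounds
$\|u-v\|$. For $\chi=zm/(1+z)$ the left side is $|\xi+\eta|^2$. In this case
$|\chi(\ii t)-\chi(-\ii t)|\le C|t|_*^\eps\,t/(1+t^2)$, so the integral is at most $C$ by
\eqref{F-3.2}. This proves \eqref{F-3.6}.

\medskip
{\it Step 3: the first identity.}\enspace
Let $c_k,d_l$ be the coefficients of $u,v$, and write $z=z_k$, $w=w_l$. Then
$$
\frac{\bar c_kd_l}w=\overline{H_{ik}Y_{kj}}\,Y_{il}K_{lj}\cdot
\frac{\sqrt{\ffi(cz)\ffi(cw)}}{(x_ix_ky_jy_l)^{3/4}}\cdot\frac{\sqrt{zw}}{(1+z)(1+w)}.
$$
The exchange $(i,j)\leftrightarrow(k,l)$ sends $(c,z,w)$ to $(czw,1/z,1/w)$. It interchanges
$cz$ and $cw$, and since $H,K$ are Hermitian it conjugates the above number. Consequently
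\begin{equation}\label{F-3.7}
\sum_{i,j}\Re N[u,v]=0
\end{equation}
for every real kernel $N$, depending on $c$, such that $wN(z,w)$ changes sign under the
exchange. We apply this to
$$
N:=\frac{2z}{z^2-w^2}-\frac14\Bigl\{r_1\frac{\beta(w)}{\beta(z)}+r_2\frac{\beta(z)}{\beta(w)}
+r_3\frac{\gamma(w)}{\gamma(z)}+r_4\frac{\gamma(z)}{\gamma(w)}\Bigr\},
$$
whose singularity at $z=w$ is removable. The exchange reverses the sign of $2zw/(z^2-w^2)$.
It interchanges $wr_1$ with $-wr_3$, $wr_2$ with $-wr_4$, and, by \eqref{F-3.4},
$\beta(w)/\beta(z)$ with $\gamma(w)/\gamma(z)$. So \eqref{F-3.7} holds.

Put $h_0:=1/(2(1+z)\beta)$; then $\|h_0\|\le C$ by Lemma \ref{L-3.2}\,(1). By \eqref{F-3.3},
$$
N(z,w)=N_0(z,w)-h_0(z)\frac{\beta(w)}w-\beta(z)h_0(w),
$$
where
\begin{align*}
N_0&=\frac1{z-w}\Bigl\{1-\frac14\Bigl(\frac{\beta(w)}{\beta(z)}+\frac{\beta(z)}{\beta(w)}
+\frac{\gamma(w)}{\gamma(z)}+\frac{\gamma(z)}{\gamma(w)}\Bigr)\Bigr\}\\
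&\quad+\frac1{z+w}\Bigl\{1-\frac{b(z)}4\Bigl(\frac{\beta(w)}{\beta(z)}
-\frac{\gamma(w)}{\gamma(z)}\Bigr)
+\frac{b(w)}4\Bigl(\frac{\beta(z)}{\beta(w)}-\frac{\gamma(z)}{\gamma(w)}\Bigr)\Bigr\}.
\end{align*}
The pairs $(\beta^{\pm1},\beta^{\mp1})$ and $(\gamma^{\pm1},\gamma^{\mp1})$ are admissible by
\eqref{F-3.4}, and $|b|\le1$. Hence $\|N_0\|\le C$ by Lemma \ref{L-3.2}\,(2). Moreover
$N_0-1/(z+w)$ is real and antisymmetric, so $\Re N_0[v,v]=\|v\|^2$. Therefore
$$
\Re N[u,v]=\|v\|^2+\Re\bigl\{N_0[u-v,v]-\overline{(u-v)(h_0)}\,\eta
-\overline{(\xi+\eta)}\,v(h_0)\bigr\}.
$$
Summing over $(i,j)$ and using \eqref{F-3.6} and \eqref{F-3.7}, we get
\begin{equation}\label{F-3.8}
\mathsf v^2\le C\sqrt S\,(\mathsf v+\mathsf e).
\end{equation}

\medskip
{\it Step 4: the second identity.}\enspace
The function
$$
\ffi_1(\zeta):=\int_0^\infty\ffi(t)e^{-(\log\zeta-\log t)^2}\,\frac{dt}t
$$
is entire in $\log\zeta$. Put $P_1(\zeta):=\ffi_1(c\zeta)/\ffi(c)$. By \eqref{F-3.1},
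$P_1(1)\ge C^{-1}$, and $|P_1(\zeta)|\le CP(|\zeta|)$ for $|\arg\zeta|\le\pi$. Let
$h_1:=\beta/(1+z)$, so that $\|h_1\|\le C$, and define
$$
N_1:=P_1(1)\frac zw\,h_1(z)h_1(w),\qquad N_2:=P_1(zw)(zw)^\eps h_1(z)h_1(w).
$$
The exchange sends
$$
wN_1=\frac{\ffi_1(c)}{\sqrt{\ffi(cz)\ffi(cw)}}\cdot\frac{z\,m(z)m(w)}{(1+z)(1+w)}
$$
to $wN_2$. So \eqref{F-3.7} holds for $N_1-N_2$.

By \eqref{F-3.1}, $P(|zw|)^2\le P(|z|)P(|w|)|z|_*^\kappa|w|_*^\kappa$. Together with
\eqref{F-3.2} and \eqref{F-3.4} this gives $\iint|N_2(\ii y,\ii y')|^2dy\,dy'\le C$. Cauchy's
formula in both variables then yields $\|N_2\|\le C$. On the other hand,
$$
N_1[u,v]=P_1(1)\,\overline{\xi'}\,\eta',\qquad\xi':=\xi-u(h_1),\quad\eta':=\eta-v(h_1),
$$
and $|\xi'+\eta'|+\|u\|\le C(\sqrt{S_{ij}}+\|v\|)$ by \eqref{F-3.6}. Thus \eqref{F-3.7} gives
$$
\sum_{i,j}|\eta'|^2\le C\sum_{i,j}(\sqrt{S_{ij}}+\|v\|)(|\eta'|+\|v\|).
$$
It follows that $\mathsf e\le C(\sqrt S+\mathsf v)$. Combined with \eqref{F-3.8}, this proves
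\begin{equation}\label{F-3.9}
\mathsf v+\mathsf e\le C\sqrt S.
\end{equation}

\medskip
{\it Step 5: the remainder.}\enspace
With $q(y):=y^{-\eps/2}$ we have $Y''_{il'}=2\sum_{j,l}X_{il}K_{lj}K_{jl'}\,q[y_l,y_j,y_{l'}]$.
Put $G(z):=(z^\eps-1)/b(z)$. For $z=w_{l'}$ and $w=w_l$,
$$
\frac{\Phi(x_i,y_{l'})}{\Phi(x_i,y_j)}=zP(z),\qquad
\frac{y_ly_{l'}\,q[y_l,y_j,y_{l'}]}{q(y_l)}
=\frac{w^{-\eps}}{z^2-w^2}\Bigl\{\frac{z^2G(z)}{(1+z)^2}-\frac{w^2G(w)}{(1+w)^2}\Bigr\}.
$$
Hence $T=\sum_{i,j}\Re Q[v,v]$, where
$$
Q:=J\,\{r_1G(z)-r_4G(w)\},\qquad J(z,w):=\frac{\sqrt{P(z)}}{w^\eps\sqrt{P(w)}}.
$$
By \eqref{F-3.3}, $Q=h_2(z)\{\beta(w)/w-h_3(w)\}+Q_\eps(z,w)$, where
$$
h_2:=2\sqrt P\,\frac{z^\eps-1}{z-1},\qquad h_3:=\frac{z-z^{1-\eps}}{(z^2-1)\sqrt P},\qquad
Q_\eps:=J\Bigl\{\frac{G(z)-G(w)}{z-w}+\frac{z^\eps-w^\eps}{z+w}\Bigr\}.
$$
Since $|z^\eps-1|\le\eps|z|_*^\eps|\log z|$, Lemma \ref{L-3.2}\,(1) gives $\|h_2\|\le C\eps$
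and $\|h_3\|\le C$.

To estimate $Q_\eps$ we let $\eps$ be complex, a device from the theory of commutators
\cite{CRW}. For $|\eps|\le\delta/10$ the kernels $J\,(z^\eps-w^\eps)/(z\pm w)$ have norm at
most $C$ by Lemma \ref{L-3.2}\,(2). Furthermore,
$$
b(z)J\,\frac{G(z)-G(w)}{z-w}=J\,\frac{z^\eps-w^\eps}{z-w}
-\frac{2\sqrt{P(z)}}{1+z}\cdot\frac{1-w^{-\eps}}{(w-1)\sqrt{P(w)}}.
$$
The last kernel has norm at most $C$ by Lemma \ref{L-3.2}\,(1), and multiplication by $b$ is
isometric on $H^2$. Hence $\|Q_\eps\|\le C$ for these $\eps$. With $v$ and $P$ held fixed,
$Q_\eps[v,v]$ is analytic in $\eps$ and vanishes at $0$. Schwarz's lemma gives
$|Q_\eps[v,v]|\le C|\eps|\,\|v\|^2$.

Altogether, by \eqref{F-3.9},
$$
|T|\le C\eps\,\mathsf v(\mathsf v+\mathsf e)\le C\eps S.
$$
So $\psi''(0)\ge0$ whenever $\eps\le\eps_0:=\min\{\delta/10,1/C\}$.\qed

\section{Convexity of skew information}

Kimura \cite{Ki} deduced from (vii) $\Rightarrow$ (i) that
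$I_f^\theta(\rho,\rho,\ii[\rho,K])$ is convex in $\rho$ when $f$ is symmetric and operator
monotone and $0<\theta\le1$. Lemma \ref{L-2.2} shows that there are no other cases, up to
symmetrization. For $\theta=1$ this is contained in \cite[Theorem 4.1]{HP2}, whose block
matrix reduction we follow.

\begin{thm}
Let $f>0$ be continuous, $\theta\ne0$ and
$h:=((f^{-\theta}+\tilde f^{-\theta})/2)^{-1/\theta}$. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $\rho\in\cD_n\mapsto I_f^\theta(\rho,\rho,\ii[\rho,K])$ is convex for all
$K\in\bH_n$ and all $n$;
\item[\rm(2)] $0<\theta\le1$ and $h$ is operator monotone.
\end{itemize}
\end{thm}

\begin{proof}
Since $\ii[\rho,K]$ is Hermitian, \eqref{F-1.1} allows us to replace $f$ by $h$. So
(2) $\Rightarrow$ (1) follows from (vii) $\Rightarrow$ (i).

Assume (1). By scaling and passing to $\rho\oplus(1-\Tr\rho)$ and $K\oplus0$, convexity
extends to $\rho\in\bP_n$. For $\rho=A\oplus B$ and
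$K=\bigl[\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\bigr]$ the function equals
$2\<X,G(L_A,R_B)X\>$, where
$$
G(x,y):=y^pg(x/y),\qquad g(x):=(x-1)^2h(x)^{-\theta},\qquad p:=2-\theta.
$$
Thus $G$ is convex and $g=g^\circ$ is operator convex. As $G$ vanishes on the diagonal,
$$
0<G(3,2)\le s^{-1}G(2s,s)=s^{p-1}G(2,1)
$$
for all $s>1$, so $p\ge1$. Convexity and $g(1)=0$ give $g(x)=x^pg(1/x)\ge x^pg(1/2)$ for
$x\ge2$, so $p\le2$ by \eqref{F-1.3}. Hence $0<\theta\le1$, and Lemma \ref{L-2.2} gives
$g=|ax+b|^2k^{-\theta}$ with $k$ operator monotone. Since $g(1)=0$ we have $b=-a$, and $h$ is
a multiple of $k$.
\end{proof}

\end{document}
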